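\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\TV}{\mathrm d_{\mathrm{TV}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bP}{\overline\Phi}

\begin{document}
\title{Sharp Information-Theoretic Thresholds for Noisy Bipartite Latent-Space Graphs at Every Edge Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the detection of latent geometry in an $n\times m$ bipartite Gaussian random geometric graph of density $p\le\frac12$, with $n\le m$, whose entries are re-randomized outside a random mask of density $q$. For fixed $p$ and dimension $d\gg\log^3n$, G\"obel, Pappik and Schiller located the threshold up to a factor $\log n$. We remove this factor and allow $p$ to vanish at any rate. With $\theta=q^2$ for unknown masks and $\theta=q$ for known masks, the threshold is
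\[
d\asymp\big(nm\,\theta^2p^2+m\sqrt n\,\theta p(1-2p)^2\big)\log^2(1/p).
\]
This holds in every dimension when $p$ is fixed, and in general whenever $d\to\infty$ and $\log^2(1/p)=O(d)$. We show that the last condition cannot be weakened. For $d\gg\log^2(1/p)$ we also find the exact limit of the total variation distance throughout the critical window. The main tool is a moment bound for spherical averages that rests on a H\"older inequality for correlated Gaussian vectors.
\end{abstract}
\maketitle

\section{Introduction}

A random geometric graph (RGG) assigns a hidden point of $\mathbb R^d$ to each vertex and joins two vertices when the inner product of their points is large. The edges become less dependent as $d$ grows, and one asks at which dimension the graph can no longer be told apart from an Erd\H os--R\'enyi graph. For dense graphs on $n$ vertices the answer is $d\asymp n^3$ \cite{BDER}. The limiting total variation distance at this scale was computed in \cite{RR} for Wishart matrices and in \cite{MW} for graphs.

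Sparsity and noise make the question harder. For spherical RGGs of density $p\ge n^{-1+\delta}$, the threshold $(np\log(1/p))^3$ was confirmed recently \cite{Du2}, after the work in \cite{BBN,LMSY,HMS,Du1}. Noisy and soft connection rules are treated in \cite{LR1,LR2,MWX,HL}. With Gaussian latent vectors, the fluctuating norms produce a second signal, which Bangachev and Bresler \cite{BB} analyzed for low-degree tests. These results concern non-bipartite graphs.

For the bipartite Gaussian model, the work of Brennan, Bresler and Huang \cite{BBH} gives the dense, noiseless threshold $d\asymp nm$. The closest work to ours is that of G\"obel, Pappik and Schiller \cite{GPS}, who added noise through a random mask. For fixed $p\neq\frac12$, an unknown mask and $d\gg\log^3n$, they showed that detection is possible if $d\ll nmq^4+m\sqrt nq^2$ and impossible if $d\gg(nmq^4+m\sqrt nq^2)\log n$. They obtained analogous results for $p=\frac12$ and for known masks. They expected that the lower bound on $d$ could be dropped, and they asked about $p=o(1)$. We settle both points, close the logarithmic gap, and describe the transition itself.

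\subsection{The model and associated testing problems}
We use the model of \cite{GPS}. Throughout, $n\to\infty$, and $m\ge n$, $d\ge1$, $q\in(0,1]$ and $p$ may depend on $n$. Complementing the matrix exchanges $p$ and $1-p$, so we assume $0<p\le\frac12$.

\begin{definition}[The noisy bipartite Gaussian RGG]
Let $x_1,\dots,x_n,y_1,\dots,y_m$ be independent standard Gaussian vectors in $\mathbb R^d$. Set $W_{ij}=\1\{\ip{x_i}{y_j}\ge t\sqrt d\}$, where $t\ge0$ is chosen so that $\E W_{ij}=p$. Let $\mathbf M$ be an independent mask with i.i.d.\ $\mathsf{Bern}(q)$ entries. Put $M_{ij}=W_{ij}$ if $\mathbf M_{ij}=1$, and let $M_{ij}$ be a fresh $\mathsf{Bern}(p)$ variable otherwise.
\end{definition}

\begin{problem}[Testing with unknown and known masks]
Under $H_1$, the pair $(M,\mathbf M)$ is drawn as above. Under $H_0$, the matrix $M$ has i.i.d.\ $\mathsf{Bern}(p)$ entries and is independent of $\mathbf M$. Decide between the two from $M$ alone (\emph{unknown mask}) or from $(M,\mathbf M)$ (\emph{known mask}).
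\end{problem}

We write $\TV$ for the total variation distance between the two laws of the observation. For a known mask, this is the expectation over $\mathbf M$ of the distance given $\mathbf M$. Thus, if $\TV$ tends to $0$ or $1$, the distance given $\mathbf M$ does the same in probability.

\subsection{Results}
Let $\theta=q^2$ for unknown masks and $\theta=q$ for known masks. Put $L=\log(1/p)$ and
\[
d^*=nm\,\theta^2p^2L^2+m\sqrt n\,\theta p(1-2p)^2L^2 .
\]
We write $f\gg g$ if $f/g\to\infty$. The standard Gaussian density and distribution function are $\varphi$ and $\Phi$, and $\bP=1-\Phi$. Our assumption on the parameters is that
\begin{equation}\tag{A}\label{A}
p\text{ is fixed,}\qquad\text{or}\qquad d\to\infty\text{ and }L^2=O(d).
\end{equation}

\begin{theorem}[Sharp thresholds]\label{thm:main}
Assume \eqref{A}. For both unknown and known masks,
\[
\TV=\begin{cases}1-o(1)&\text{if }d\ll d^*,\\ o(1)&\text{if }d\gg d^*.\end{cases}
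\]
In the first case, counting signed wedges or signed four-cycles gives a test with vanishing error.
\end{theorem}

\textbf{Fixed density.} For an unknown mask, the threshold is $nmq^4+m\sqrt nq^2$ if $p\ne\frac12$ and $nmq^4$ if $p=\frac12$. This is the main theorem of \cite{GPS} without the factor $\log n$ and for all $d\ge1$. Their theorem on known masks improves in the same way.

\textbf{Vanishing density.} No lower bound on the average degree is needed. For example, if $m=n$, $q=1$ and $p\to0$, then $d^*\asymp(n^2p^2+n^{3/2}p)\log^2(1/p)$, so wedges take over from four-cycles at $p\asymp n^{-1/2}$. Both statistics are efficiently computable, and hence there is no computational--statistical gap under \eqref{A}.

\textbf{The critical window.} Our second result gives the distance itself. It also covers the passage from $p\neq\frac12$ to $p=\frac12$.

\begin{theorem}[Limit of the total variation distance]\label{thm:window}
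Assume $d\gg L^2$, and let $\gamma=\varphi(t)^2/(p(1-p))$. For both unknown and known masks,
\[
\TV=2\Phi(\sigma/2)-1+o(1),\qquad\text{where}\quad
\sigma^2=\frac{nm(n+m)\,\theta^2t^4\gamma^2}{8d^2}+\frac{n^2m^2\theta^4\gamma^4}{4d^2}.
\]
\end{theorem}

\textbf{The condition on the dimension.} The requirement $L^2=O(d)$ in Theorem~\ref{thm:main} is optimal, even without noise.

\begin{theorem}[Failure in lower dimensions]\label{thm:fail}
Let $p$ and $d\ge1$ be any sequences with $d=o(L^2)$. There are $m\ge n\to\infty$ such that, for $q=1$, we have $d\gg d^*$ and yet $\TV=1-o(1)$.
\end{theorem}

\section{Technical Contributions}\label{sec:tech}

\subsection{Second moment method}
Define
\[
h(x,y)=\frac{\1\{\ip xy\ge t\sqrt d\}-p}{\sqrt{p(1-p)}},\qquad
a_{ij}=\frac{M_{ij}-p}{\sqrt{p(1-p)}}\cdot\begin{cases}q&\text{for an unknown mask},\\ \mathbf M_{ij}&\text{for a known mask}.\end{cases}
\]
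Both are at most $p^{-1/2}$ in absolute value. Under $H_0$, the $a_{ij}$ are i.i.d.\ with mean $0$ and variance $\theta$. Under $H_1$ and given the latent vectors, the observed entries are independent, with densities $1+a_{ij}h(x_i,y_j)$ relative to $H_0$.

Let $X$ be the matrix with rows $x_i$. Given $X$, the observed columns are i.i.d.\ with density
\[
g_X=\E_y\ell_{X,y},\qquad \ell_{X,y}=\prod_{i=1}^n\big(1+a_ih(x_i,y)\big).
\]
Norms and inner products of functions of the observation always refer to $H_0$. The likelihood ratio is $\cL=\E_Xg_X^{\otimes m}$, and $\|\cL\|_2^2=\E\ip{g_X}{g_{X'}}^m$ for an independent copy $X'$ of $X$. This identity is also the starting point of \cite{GPS}, which builds on \cite{BBH,LR2}.

Write $y=\sqrt dRu$ with $|u|=1$. We call $R$ the \emph{radius} and $u$ the \emph{direction} of $y$. Then $h(x,y)=h_R(\ip xu)$, where $h_R(z)=(\1\{Rz\ge t\}-p)/\sqrt{p(1-p)}$. Set
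\[
\mu(R)=\E_xh(x,y),\qquad \mu_i=\mu(|x_i|/\sqrt d),\qquad \rho(x,x')=\E_yh(x,y)h(x',y).
\]
The terms of degree one and two in $\ip{g_X}{g_{X'}}$ are
\[
K_1=\theta\sum_i\mu_i\mu_i',\qquad K_2=\theta^2\sum_{i<k}\rho(x_i,x_k)\rho(x_i',x_k').
\]
We put $V=m(K_1+K_2)$. The relevant scales are
\[
\omega=\frac{p(1-2p)^2L^2}d,\qquad \lambda=\frac{p^2L^2}d,\qquad \Delta_2=m\sqrt n\,\theta\omega,\qquad \Delta_4=nm\,\theta^2\lambda .
\]
We will see that $\E\mu^2\asymp\omega$ and $\E\rho^2\asymp\lambda$. Note that $\Delta_2+\Delta_4=d^*/d$. Our goal is to show that a truncated version of $\ip{g_X}{g_{X'}}^m$ behaves like $e^V$. We do so under the assumption
\begin{equation}\tag{H}\label{H}
\eqref{A}\text{ holds},\qquad p,q\ge m^{-3},\qquad \Delta_2+\Delta_4=O(1),\qquad \Delta_4=o(d).
\end{equation}

\subsection{Challenges arising from previous work}
In \cite{GPS}, each Fourier coefficient of $g_X$ is estimated on the event that all normalized inner products are within $O(\sqrt{\log n/d})$ of their means. This is the source of the logarithmic loss. The estimates also do not compensate the factor $p^{-k}$ that appears in degree $k$. For small $p$ there is a further obstacle. We must allow $d\ll n\theta$, and then rare events can dominate $\E\|g_X\|_2^2$.

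\subsection{Bounding spherical averages}
We treat all Fourier coefficients at once. With $\tilde h_R=h_R-\mu(R)$, expand
\begin{equation}\label{eq:expand}
\ell_{X,y}=\sum_{\beta\subseteq[n]}\ \prod_{i\in\beta}a_i\tilde h_R(\ip{x_i}u)\prod_{i\notin\beta}\big(1+a_i\mu(R)\big).
\end{equation}
Fix a small constant $\eta>0$. We call the parameters \emph{dense} if $p\ge m^{-1/8}$ and \emph{sparse} otherwise. Let $\cR=(0,\infty)$ in the dense case and $\cR=[1-\eta,1+\eta]$ in the sparse case. Put $g_X^*=\E_y[\1_{\cR}(R)\ell_{X,y}]$, and let $\Gamma_X$ be the part of $g_X^*$ that comes from the terms of \eqref{eq:expand} with $|\beta|\ge2$.

\begin{proposition}[Moments of spherical averages]\label{prop:key}
Assume \eqref{H} and fix $B>0$. Let $r_0=\min\{n,2+d/L^2\}$ if $p\le\frac14$, and $r_0=c_1n$ for a small constant $c_1>0$ otherwise. Let $f$ be a function of one column with $\|f\|_\infty\le2m^B$, and put $F(X)=\ip{\Gamma_X}f$. For all even $2\le r\le r_0$,
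\[
\|F\|_r\le C\theta\sqrt\lambda\,\big(\sqrt r+r/\sqrt d\big)\|f\|_2+m^{-2}.
\]
If $d\to\infty$ and $f$ is orthogonal to all multilinear polynomials of degree at most two in $a_1,\dots,a_n$, then $\|F\|_2\le o(\theta\sqrt\lambda)\|f\|_2+m^{-2}$, uniformly in $f$.
\end{proposition}

The idea is that $F(X)=\E_u\Psi(Xu)$ for some function $\Psi$ on $\mathbb R^n$. Hence $\E F^r$ involves the Gaussian vectors $Xu_1,\dots,Xu_r$ for independent directions $u_j$. For $r\ll d$, the Gram matrix of these directions is within $\delta\approx\sqrt{r/d}$ of the identity. Each $Xu_j$ therefore contains independent noise of variance $1-\delta$. This noise smooths the threshold function however $d$ compares with $n$. A Gaussian H\"older inequality then separates the $r$ factors using only $L^2$ norms.

\textbf{Why moments up to $r_0$ suffice.} After a truncation, Cauchy--Schwarz bounds the contribution of all degrees above one to $m\ip{g_X}{g_{X'}}$ by $O(r_0)$. Tail estimates are thus needed only up to that level.

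\textbf{An exceptional regime.} The truncation can fail if the mask is unknown, $p$ is polynomially small and $d<L^3$. There, a column of unusually large radius may reveal its direction to an observer who knows $X$. We handle this regime by an entropy argument that exposes the vertices with atypical radii first.

\section{Outlook}
Theorem~\ref{thm:fail} shows that $d^*$ is not the right threshold for $d=o(L^2)$, and we do not determine what replaces it. We also do not treat varying $p$ in bounded dimension, or the shape of the critical window for $d\asymp L^2$. Finally, our argument uses that the columns are independent given the rows. A version of Proposition~\ref{prop:key} for non-bipartite graphs would be of interest for the noisy model of \cite{LR1}.

\section{Preliminaries}
The constants $c,C>0$ may change from line to line. They may depend on the implicit constants in \eqref{A} and \eqref{H}, and on $p$ if $p$ is fixed. We always take $n$ large. By passing to subsequences, we assume that every case distinction has the same outcome for all $n$. In particular, either $d\to\infty$, or both $d$ and $p$ are fixed. A quantity is \emph{negligible} if it is $O(m^{-k})$ for every fixed $k$. In the sparse case $d\ge c\log^2m$, so $e^{-cd}$ is negligible.

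\begin{lemma}[Gaussian H\"older inequality, {\cite[Theorem 1]{CDP}}]\label{lem:holder}
Let $z_1,\dots,z_r$ be jointly Gaussian standard vectors in $\mathbb R^n$ with $\E z_jz_l^\top=\Sigma_{jl}I_n$. If $\Sigma\preceq kI_r$, then $\E\prod_j|\Psi(z_j)|\le\|\Psi\|_k^r$ for all measurable $\Psi$, where the norm is taken under the standard Gaussian measure.
\end{lemma}

\begin{lemma}[Hypercontractivity]\label{lem:bonami}
If $\xi_1,\dots,\xi_n$ are independent and centered with $|\xi_i|\le b$, then for $k\ge2$,
\[
\Big\|\sum_\beta c_\beta\prod_{i\in\beta}\xi_i\Big\|_k^2\le\sum_\beta\big((k-1)b^2\big)^{|\beta|}c_\beta^2 .
\]
\end{lemma}
\begin{proof}
Write $\xi_i=\E[b\varepsilon_i\mid\xi_i]$ with independent uniform signs $\varepsilon_i$. Apply Jensen's inequality and then Bonami's inequality \cite[Chapter 9]{OD}.
\end{proof}

\begin{lemma}[Gram matrices]\label{lem:gram}
Let $\Sigma$ be the Gram matrix of $r$ independent uniform unit vectors in $\mathbb R^d$. Then $\|\Sigma-I\|_{\rm op}\le C(\xi+\xi^2)$ for a random variable $\xi\ge0$ with $\P(\sqrt d\,\xi>\sqrt r+v)\le2e^{-v^2}$ for all $v\ge0$.
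\end{lemma}
\begin{proof}
Let $\xi_0=(\sqrt r+v)/\sqrt d$. We use the singular value bounds of \cite[Theorem 4.6.1]{Ver}, which fail with probability at most $2e^{-v^2}$. If $\xi_0\le c$, the singular values of a $d\times r$ Gaussian matrix are $\sqrt d(1+O(\xi_0))$, and normalizing its columns gives $\|\Sigma-I\|_{\rm op}\le C\xi_0$. If $\xi_0>c$, apply the bounds to the matrix whose rows are the unit vectors times $\sqrt d$. This gives $\|\Sigma\|_{\rm op}\le C(1+\xi_0)^2$.
\end{proof}

Let $\chi_{R,R'}(s)$ be the covariance of $h_R(z)$ and $h_{R'}(z')$ for standard Gaussians $z,z'$ with correlation $s$. For two vectors with radii $R,R'$ and cosine $s$, we have
\[
\rho=\mu(R)\mu(R')+\chi_{R,R'}(s).
\]
Put $D=|s|+|R-1|+|R'-1|$. In expectations and norms, $R,R',s$ come from two independent Gaussian vectors. They are then independent, and $\E e^{cdD^2}\le C$. We abbreviate $\mu=\mu(R)$, $\mu'=\mu(R')$ and $\bar\chi=\E_s\chi_{R,R'}(s)$. The next lemma is proved in Section~\ref{sec:deferred}.

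\begin{lemma}[Kernel estimates]\label{lem:kernel}
Under \eqref{A}, the following hold.
\begin{enumerate}
\item[(a)] $1+t^2\asymp L$, $\ \varphi(t)\asymp p\sqrt L$, $\ t\asymp(1-2p)\sqrt L$, and $\bP(t/R)\le Cpe^{CL|R-1|}$.
\item[(b)] $|\chi_{R,R'}(s)|\le CpL|s|e^{CLD}$ and $\mu^2\le CpL(D+d^{-1/2})e^{CLD}$.
\item[(c)] For fixed $k$, $\ \|\mu\|_k^2+\|\bar\chi\|_k\le C_k\omega$ and $\|\rho\|_k\le C_k\sqrt\lambda$. Moreover, $\omega\le C\sqrt\lambda\le Cp$.
\item[(d)] $\bar\omega\coloneqq\E\mu^2=\E\rho\asymp\omega$ and $\bar\lambda\coloneqq\E\rho^2\asymp\lambda$.
\item[(e)] If $d\gg L^2$, then $\bar\omega=(1+o(1))t^2\gamma/(2d)$ and $\|\rho-\gamma s\|_2=o(\sqrt\lambda)$. Hence $\bar\lambda=(1+o(1))\gamma^2/d$.
\end{enumerate}
\end{lemma}

We will often use two direct consequences of \eqref{H}:
\begin{equation}\label{eq:H}
n\theta pL\le\sqrt{\Delta_4d},\qquad\text{and}\qquad m\sqrt n\,\theta pL^2\le Cd\ \text{ if }p\le\tfrac14 .
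\end{equation}

\begin{lemma}[Exponential integrability]\label{lem:expint}
Assume \eqref{H}, let $\eta$ be small enough, and fix $k$. Then $\E[e^{kn\theta|\rho|};D\le\eta]\le C_k$, and in the dense case the restriction $D\le\eta$ can be dropped. Moreover, $\nu(R)\coloneqq n\theta\mu^2+\frac{n\theta}p\1\{|R-1|>\eta\}$ satisfies $\E[\1_\cR\, e^{k\nu(R)+kL|R-1|}]\le C_k$.
\end{lemma}
\begin{proof}
We claim that
\[
n\theta(\mu^2+\mu'^2+|\chi|)\le C+C\sqrt dD+o(1)\,dD^2
\]
for $D\le\eta$, and for all $D$ in the dense case. For $D\le1/L$, this follows from Lemma~\ref{lem:kernel}(b) and \eqref{eq:H}. If $1/L<D\le\eta$, then $p\le\frac14$ and $D+d^{-1/2}\le CLD^2$. The left side is then at most $Cn\theta pL^2p^{-C\eta}D^2\le Cm^{3C\eta-1/2}dD^2$. For $D>\eta$, the left side is at most $3n\theta/p$, and \eqref{eq:H} gives $n\theta/p=o(d)$ in the dense case. This proves the claim. Taking $s=0$ and $R'=1$ gives the same bound for $\nu$ on $\cR$. The lemma now follows from $\E e^{cdD^2}\le C$ and $L\le C\sqrt d$.
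\end{proof}

Finally, write $a^\alpha=\prod_{i\in\alpha}a_i$. For a function $f$ of one column, let $f^{\le l}$ be its orthogonal projection onto the span of the $a^\alpha$ with $|\alpha|\le l$, and let $f^{>l}=f-f^{\le l}$. Under \eqref{H},
\begin{equation}\label{eq:low}
\|f^{\le l}\|_\infty\le\sum_{k\le l}\Big(\frac n{p\theta}\Big)^k\|f\|_1\le2m^{20}\|f\|_1\qquad\text{for }l\le2.
\end{equation}

\section{Information-Theoretic Hardness}\label{sec:hard}

This section proves the second case of Theorem~\ref{thm:main}, and then Theorem~\ref{thm:window}. If $p<m^{-3}$ or $q<m^{-3}$, then $M$ or $\mathbf M$ vanishes with high probability under both hypotheses. In that case $\TV\to0$ and $\Delta_2+\Delta_4\to0$. We therefore assume \eqref{H}.

We call the parameters \emph{exceptional} if the mask is unknown, $q\le\frac12$, $p<m^{-1/8}$ and $d<L^3$. The \emph{radial model} is obtained by replacing $h(x,y)$ in the densities $1+ah$ by $\E[h(x,y)\mid|x|,|y|]$. The following lemma is proved in Section~\ref{sec:deferred}.

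\begin{lemma}\label{lem:radial}
For exceptional parameters satisfying \eqref{H}, the law of $M$ under $H_1$ is within total variation distance $o(1)$ of the radial model.
\end{lemma}

For exceptional parameters, we work with the radial model in the rest of this section. This leaves $\mu$ unchanged and replaces $\rho$ by $\mu\mu'+\bar\chi$. In this regime \eqref{eq:H} gives $\Delta_4\le Cd/(mL^2)\to0$.

\begin{proposition}[Truncated second moment]\label{prop:second}
Assume \eqref{H}, and fix $A\ge1$ and $B\ge30$. There are a set $G$ with $\P(X\notin G)\le C/A+o(1)$ and functions $0\le\hat g_X\le g_X$ such that $\|g_X-\hat g_X\|_1\le m^{1-B}$ for $X\in G$, and such that $Z=\1_G(X)\1_G(X')\ip{\hat g_X}{\hat g_{X'}}^m$ satisfies
\[
\E Z^2=O(1)\qquad\text{and}\qquad Z\le\exp\big(V+o_{\P}(1)\big).
\]
The constant $C$ does not depend on $A$ or $B$.
\end{proposition}

\subsection{Truncating a single column}

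\begin{lemma}\label{lem:trunc}
For non-exceptional parameters, there are functions $0\le\hat g_X\le\min\{g_X^*,m^B\}$ with
\[
\E\|g_X-\hat g_X\|_1\le Cm^{-B}\qquad\text{and}\qquad\E\|\hat g_X^{>1}\|_2^2\le Cn^2\theta^2\lambda+m^{-3}.
\]
\end{lemma}
\begin{proof}
In the dense case, let $\tilde g_X=g_X$. In the sparse case, let
\[
\tilde g_X=\E_y\big[\ell_{X,y}\1\{R\in\cR,\ \ell_{X,y}\le e^{\eta'd}\}\big],
\]
where the constant $\eta'>0$ is so small that $e^{\eta'd}\P(D>\eta)\le Ce^{-cd}$.

We first show that $\E\|g_X-\tilde g_X\|_1$ is negligible in the sparse case. This quantity is the probability under $H_1$ that the indicator vanishes. Let $0<b\le1$. For $v\ge-1$ we have $(1+v)^{1+b}\le1+(1+b)v+C|v|^{1+b}$. Hence
\begin{equation}\label{eq:renyi}
\E_{H_1}[\ell_{X,y}^{\,b}\mid R]\le\exp\big(Cn\,\E|a|^{1+b}\,\E|h_R|^{1+b}\big)\le\exp\big(Cn\,q_b\,p^{1-b}e^{CL|R-1|}\big),
\end{equation}
where $q_b=q$ for known masks and $q_b=q^{1+b}$ for unknown masks. The second step uses Lemma~\ref{lem:kernel}(a).

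If the mask is known or $q>\frac12$, take $b=\frac1{12}$. By \eqref{eq:H}, the exponent is at most $Cdm^{-1/2}p^{-b-C\eta}=o(d)$ on $\cR$. Otherwise $d\ge L^3$, and we take $b=\frac13$. The exponent is then $Cn(\theta p)^{2/3}e^{CL|R-1|}\le Cd^{2/3}e^{CL|R-1|}$. This is $O(d^{5/6})$ outside an event of probability $C\exp(-cd\log^2d/L^2)$, which is negligible. In both cases, Markov's inequality shows that $\ell_{X,y}>e^{\eta'd}$ has negligible probability.

Next, $\E_X\ip{\ell_{X,y}}{\ell_{X,y'}}=(1+\theta\rho(y,y'))^n\le1+n\theta\rho+(n\theta\rho)^2e^{n\theta|\rho|}$. In the sparse case we use this for $D\le\eta$, and we bound the truncated inner product by $e^{\eta'd}$ for $D>\eta$. Lemmas~\ref{lem:kernel} and~\ref{lem:expint} give, in both cases,
\[
\E\|\tilde g_X\|_2^2\le1+n\theta\bar\omega+Cn^2\theta^2\lambda+m^{-4}\le C.
\]
Set $\hat g_X=\min\{\tilde g_X,m^B\}$. The first claim follows from $\|\tilde g_X-\hat g_X\|_1\le m^{-B}\|\tilde g_X\|_2^2$. By \eqref{eq:low},
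\[
\E\|\hat g_X^{\le1}\|_2^2\ge\E\|g_X^{\le1}\|_2^2-2\E\ip{g_X^{\le1}}{g_X-\hat g_X}\ge1+n\theta\bar\omega-Cm^{20-B}.
\]
Subtracting this from the bound on $\E\|\tilde g_X\|_2^2$ proves the second claim.
\end{proof}

\subsection{Bounding the truncated second moment}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
\emph{Degree one.} We always include in $G$ the condition that $m\theta\mu_i^2\le1$ for all $i$. It fails with probability at most $n(m\theta)^3\E\mu^6\le C\Delta_2^3/\sqrt n$. The variable $v=m\theta\mu\mu'$ is centered, and $e^{6\min\{v,1\}}\le1+6v+Cv^2$. Therefore
\begin{equation}\label{eq:K1}
\E\big[\1_G(X)\1_G(X')e^{6mK_1}\big]\le e^{C\Delta_2^2}.
\end{equation}
Below we also use that $n\theta\omega\le\Delta_2/\sqrt m$.

\emph{Exceptional parameters.} Take $\hat g_X=g_X^*$. Then $\|g_X-\hat g_X\|_1=\P(R\notin\cR)$ is negligible. For $R,R'\in\cR$, Lemma~\ref{lem:kernel}(b) and \eqref{eq:H} give $n\theta|\mu\mu'+\bar\chi|\le Cdm^{-1/2}p^{-C\eta}\le1$. For $l\in\{1,2\}$, it follows that
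\[
\E\|\hat g_X^{>l}\|_2^2=\sum_{k>l}\binom nk\theta^k\,\E\big[(\mu\mu'+\bar\chi)^k;R,R'\in\cR\big]\le C(n\theta\omega)^{l+1}.
\]
Add to $G$ the conditions $\|\hat g_X^{>1}\|_2^2\le A/m$ and $\|\hat g_X^{>2}\|_2^2\le m^{-5/4}$. By \eqref{eq:low} and Cauchy--Schwarz, $Z\le e^{mK_1+A+o(1)}$ and $Z\le e^{V+o(1)}$. Together with \eqref{eq:K1}, this proves the proposition in this regime.

\emph{The good set.} Now let the parameters be non-exceptional, and take $\hat g_X$ from Lemma~\ref{lem:trunc}. Let $\psi_{X,k}$ be the part of $g_X^*-\Gamma_X$ that has degree $k$ in $a$. By \eqref{eq:expand},
\[
\E\|\psi_{X,k}\|_2^2=\binom nk\theta^k\,\E\big[(\mu\mu')^k+k(\mu\mu')^{k-1}\bar\chi;\ R,R'\in\cR\big].
\]
H\"older's inequality and Lemmas~\ref{lem:kernel}(c) and~\ref{lem:expint} give $\sum_{k\ge l}\E\|\psi_{X,k}\|_2^2\le C_l(n\theta\omega)^l$ for fixed $l\ge2$. Put $\psi_X^{(l)}=\sum_{l<k\le4}\psi_{X,k}$, and note that $\|\psi_X^{(l)}\|_\infty\le C(n/p)^4\le Cm^{16}$. Let $\kappa=An^2\theta^2\lambda+m^{-2}$, and add to $G$ the conditions
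\begin{gather*}
\|g_X-\hat g_X\|_1\le m^{1-B},\qquad \|\hat g_X^{>1}\|_2^2\le\kappa,\qquad \|\psi_X^{(1)}\|_2^2\le A(n\theta\omega)^2,\\
\|\psi_X^{(2)}\|_2^2\le m^{-5/4},\qquad \sum_{k\ge5}\|\psi_{X,k}\|_2^2\le m^{-9/4}.
\end{gather*}
By Markov's inequality, $\P(X\notin G)\le C/A+o(1)$.

\emph{Two bounds on the inner product.} Let $X,X'\in G$. By \eqref{eq:low} and Cauchy--Schwarz,
\begin{equation}\label{eq:first}
\ip{\hat g_X}{\hat g_{X'}}\le1+K_1+\kappa+o(1/m).
\end{equation}
Since $\hat g_{X'}\ge0$, we may also remove the truncation from one side. For $l\in\{1,2\}$,
\[
\ip{\hat g_X}{\hat g_{X'}}\le\ip{g_X^*}{\hat g_{X'}}
=\ip{g_X^*}{\hat g_{X'}^{\le l}}+\ip{\Gamma_X}{\hat g_{X'}^{>l}}+\ip{\psi_X^{(l)}}{\hat g_{X'}}+\sum_{k\ge5}\ip{\psi_{X,k}}{\hat g_{X'}^{>1}}.
\]
The last sum is $o(1/m)$. The first term is $1+\sum_{k\le l}K_k+o(1/m)$ by \eqref{eq:low}. In the third term, replacing $\hat g_{X'}$ by $g_{X'}^*$ costs at most $Cm^{17-B}$. Thus
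\begin{equation}\label{eq:secondbound}
\ip{\hat g_X}{\hat g_{X'}}\le1+\sum_{k\le l}K_k+\ip{\Gamma_X}{\hat g_{X'}^{>l}}+\ip{\Gamma_{X'}}{\psi_X^{(l)}}+\ip{\psi_X^{(l)}}{\psi_{X'}^{(l)}}+o(1/m).
\end{equation}
The functions $\hat g_{X'}^{>l}$ and $\psi_X^{(l)}$ are bounded by $2m^B$ and have squared norm at most $C\kappa$. Proposition~\ref{prop:key} applies to them once we condition on $X'$ or on $X$, respectively. Note that $m\theta\sqrt{\lambda\kappa}\le C_A\sqrt{\Delta_4}$.

\emph{The bound $Z\le\exp(V+o_\P(1))$.} Take $l=2$ in \eqref{eq:secondbound}. We have $\ip{\psi_X^{(2)}}{\psi_{X'}^{(2)}}=o(1/m)$. By \eqref{H}, either $\Delta_4\to0$ or $d\to\infty$. Accordingly, the first or the second part of Proposition~\ref{prop:key} shows that both terms containing $\Gamma$ are $o_\P(1/m)$.

\emph{The bound $\E Z^2=O(1)$.} Combining \eqref{eq:first} with \eqref{eq:secondbound} for $l=1$ gives $Z\le\exp(mK_1+Y+Y'+O(1))$, where
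\[
Y=m\min\big\{\kappa,|\ip{\Gamma_X}{\hat g_{X'}^{>1}}|\big\},\qquad Y'=m\min\big\{\kappa,|\ip{\Gamma_{X'}}{\psi_X^{(1)}}|\big\}.
\]
We have $mn^2\theta^2\lambda=n\Delta_4$, and for $p\le\frac14$ this is also at most $Cd/L^2$ by \eqref{eq:H}. Hence $m\kappa\le C_Ar_0$ for some $C_A\ge1$. Fix $X'\in G$ and $2C_A\le v\le m\kappa$, and let $r$ be the largest even integer with $r\le v/C_A$. Proposition~\ref{prop:key} yields
\[
\P(Y>v)\le\Big(O\big(v^{-1/2}\big)+O\big(\sqrt{\Delta_4/d}\big)\Big)^r.
\]
Since $\Delta_4=o(d)$, this is at most $e^{-7v}$ once $v$ exceeds a constant. So $\E_Xe^{6Y}=O(1)$, and the same holds for $Y'$ with the roles of $X$ and $X'$ exchanged. H\"older's inequality and \eqref{eq:K1} complete the proof.
\end{proof}

\subsection{Indistinguishability above the threshold}
Let $\hat\cL=\E_X[\1_G\,\hat g_X^{\otimes m}]\le\cL$. By Proposition~\ref{prop:second},
\begin{equation}\label{eq:Lhat}
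\|\cL-\hat\cL\|_1\le C/A+o(1),\qquad \|\hat\cL\|_2^2=\E Z,
\end{equation}
and $Z$ is uniformly integrable. It remains to understand $V$. With $\mathbf x_i=(x_i,x_i')$, its Hoeffding decomposition reads
\begin{equation}\label{eq:V}
V=m\binom n2\theta^2\bar\omega^2+\frac1{\sqrt n}\sum_if_1(\mathbf x_i)+\frac1n\sum_{i<k}f_2(\mathbf x_i,\mathbf x_k),
\end{equation}
where $f_1$ and $f_2$ are centered in each argument. The function $\E_{x'}\rho(x,x')=\E_{R'}\bar\chi$ has norm $O(\omega)$ in every $L^k$. Hence, in every fixed $L^k$,
\[
f_1=m\sqrt n\,\theta\,\mu\otimes\mu+O(\Delta_2^2/\sqrt m),\qquad f_2=nm\theta^2\rho\otimes\rho+O(\Delta_2^2/m).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d\gg d^*$]
Here $\Delta_2+\Delta_4\to0$, so $V\to0$ in $L^2$ by \eqref{eq:V}. Thus $\E Z\le1+o(1)$, and \eqref{eq:Lhat} gives $\|\hat\cL-1\|_2^2\le2C/A+o(1)$. It follows that $\limsup\|\cL-1\|_1\le C/\sqrt A$. Now let $A\to\infty$.
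\end{proof}

\subsection{The critical window}
We show that wedges and four-cycles account for the whole second moment. This strategy is that of small subgraph conditioning \cite{Jan2}, and we carry it out with orthogonal decompositions as in \cite{Jan1}.

\begin{proof}[Proof of Theorem~\ref{thm:window}]
By Lemma~\ref{lem:kernel}(a), $\sigma\asymp\Delta_2+\Delta_4$. The case $\sigma\to\infty$ is covered in Section~\ref{sec:alg}. We may therefore assume \eqref{H} and the existence of the limits
\[
\sigma_{\rm r}^2=\lim\tfrac12nm^2\theta^2\bar\omega^2,\qquad \sigma_{\rm c}^2=\lim\tfrac12n^2m\theta^2\bar\omega^2,\qquad \sigma_4^2=\lim\tfrac14n^2m^2\theta^4\bar\lambda^2 .
\]
They belong to three \emph{patterns}: wedges centered at a row, wedges centered at a column, and four-cycles. By Lemma~\ref{lem:kernel}(e), their sum is the limit of $\sigma^2$, which we again denote by $\sigma^2$.

\emph{Step 1: the second moment.} In \eqref{eq:V}, the constant tends to $\sigma_{\rm c}^2$, while $\E f_1^2\to2\sigma_{\rm r}^2$ and $\E f_2^2\to4\sigma_4^2$. All moments of $f_1$ and $f_2$ are bounded. The operator norm of the kernel $f_2$ tends to zero. This is clear if $\Delta_4\to0$. Otherwise it follows from Lemma~\ref{lem:kernel}(e), which gives $\|\rho\|_{\rm op}\le\gamma/d+o(\sqrt\lambda)=o(\sqrt\lambda)$.

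Expand a fixed moment of $V-\E V$. A term vanishes unless each of its indices occurs at least twice, and the terms with an index occurring more than twice sum to $O(n^{-1/2})$. The remaining terms factor into cycles of kernels $f_2$, and paths of kernels $f_2$ with $f_1$ at both ends. Since the operator norm vanishes, only the factors $\E f_1^2$ and $\E f_2^2$ survive. So the moments of $V$ converge to those of a Gaussian with mean $\sigma_{\rm c}^2$ and variance $2\sigma_{\rm r}^2+2\sigma_4^2$. Proposition~\ref{prop:second} now gives $\limsup\|\hat\cL\|_2^2\le e^{\sigma^2}$.

\emph{Step 2: approximating the likelihood ratio.} Discard the patterns whose limit above is zero. Let $S_j$ be the projection of $\cL$ onto the monomials $\prod_{e\in\alpha}a_e$ in which $\alpha$ is a vertex-disjoint union of $j$ copies of the remaining patterns. The coefficient of such a monomial has one factor $\bar\omega$ per wedge and one factor $\bar\lambda$ per four-cycle. The $S_j$ are orthogonal, and $\ip\cL{S_j}=\|S_j\|_2^2\to\sigma^{2j}/j!$.

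Fix $J$, and let $j\le J$. Since $\|S_j\|_\infty\le m^{Cj}$, choosing $B$ large gives
\[
\ip{\cL-\hat\cL}{S_j}=\big\langle\E_X[\1_{G^c}\,g_X^{\otimes m}],S_j\big\rangle+o(1).
\]
Project $\E_X[\1_{G^c}g_X^{\otimes m}]$ onto the monomials that use at most $2j$ columns and at most two entries of each. This space contains $S_j$. By Cauchy--Schwarz and the moment bounds on $V$, the projection has squared norm
\[
\E\Big[\1_{G^c}(X)\1_{G^c}(X')\sum_{l\le2j}\binom ml(K_1+K_2)^l\Big]\le C_j\,\P(X\notin G).
\]
Together with Step 1, this gives
\begin{equation}\label{eq:approx}
\limsup\Big\|\hat\cL-\sum_{j\le J}S_j\Big\|_2^2\le\sum_{j>J}\frac{\sigma^{2j}}{j!}+\frac{C_J}{\sqrt A}.
\end{equation}

\emph{Step 3: the law of the $S_j$ under $H_0$.} For a graph $\alpha$ with $k$ rows and $l$ columns, let $\Upsilon(\alpha)=n^km^l(\theta p)^{|\alpha|}$. If a wedge remains, then $m\sqrt n\,\theta p\ge cd/L^2\to\infty$, and column wedges remain only if $m\asymp n$. If the four-cycle remains, then $\sqrt{nm}\,\theta p\to\infty$. It follows that $\Upsilon\to\infty$ for every subgraph of a remaining pattern that has at least one vertex.

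A joint moment of the $S_j$ is a sum over tuples $\alpha_1,\dots,\alpha_k$ of copies of patterns. Only tuples that cover each of their edges at least twice contribute. Since $\E|a/\sqrt\theta|^l\le(\theta p)^{1-l/2}$ for $l\ge2$, the tuples of a given overlap type contribute at most a constant times
\[
\frac{\Upsilon(\bigcup_l\alpha_l)}{\prod_l\Upsilon(\alpha_l)^{1/2}}=\prod_l\Upsilon\Big(\alpha_l\cap\bigcup_{i<l}\alpha_i\cap\bigcup_{i>l}\alpha_i\Big)^{-1/2}.
\]
The identity holds because a vertex or edge covered $b\ge2$ times lies in exactly $b-2$ of the intersections. The right side tends to zero unless every vertex is covered exactly twice. In that case the copies coincide in pairs, because the patterns are connected. Two copies from the same factor $S_j$ cannot be paired. This is the diagram formula for Hermite polynomials. Thus the joint moments of $(S_j)_j$ converge to those of $(\sigma^j\mathsf{He}_j(N)/j!)_j$ for a standard Gaussian $N$. In particular, $S_1$ converges in law to $\sigma N$, and each $S_j$ is asymptotically the corresponding polynomial of $S_1$ in $L^2$.

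Combine this with \eqref{eq:Lhat} and \eqref{eq:approx}, and let $n$, then $A$, then $J$ tend to infinity. We obtain
\[
\TV=\tfrac12\|\cL-1\|_1\to\tfrac12\E\big|e^{\sigma N-\sigma^2/2}-1\big|=2\Phi(\sigma/2)-1.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}

\subsection{Writing $F$ as a spherical average}
Let $f_\alpha=\theta^{-|\alpha|/2}\ip f{a^\alpha}$, so that $\sum_\alpha f_\alpha^2\le\|f\|_2^2$. By \eqref{eq:expand}, $F(X)=\E_u\Psi(Xu)$, where $\Psi=\E_R[\1_\cR\Psi_R]$ and
\[
\Psi_R(z)=\sum_{|\beta|\ge2}f_R(\beta)\prod_{i\in\beta}\sqrt\theta\,\tilde h_R(z_i),\qquad f_R(\beta)=\sum_{\alpha\supseteq\beta}f_\alpha\,(\sqrt\theta\mu)^{|\alpha\setminus\beta|}.
\]
For $b\ge0$, the map $(f_\alpha)\mapsto(b^{|\beta|/2}f_R(\beta))$ is the $n$-th tensor power of $\left(\begin{smallmatrix}1&\sqrt\theta\mu\\0&\sqrt b\end{smallmatrix}\right)$. The squared norm of this matrix is at most $1+\theta\mu^2+b$. For $b=\frac12$, it is at most $1+2\theta\mu^2$ by Cauchy--Schwarz. Comparing with $b=\frac12$ when $b\le\frac12$, we get
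\begin{equation}\label{eq:tensor}
\sum_{|\beta|\ge l}b^{|\beta|}f_R(\beta)^2\le(2b)^l\exp\big(2n\theta\mu^2+nb\,\1\{b>\tfrac12\}\big)\|f\|_2^2 .
\end{equation}

\subsection{Smoothing by nearly orthogonal directions}
Let $u_1,\dots,u_r$ be independent directions with Gram matrix $\Sigma$. Put $\delta=\|\Sigma-I\|_{\rm op}$, and let $\xi$ be as in Lemma~\ref{lem:gram}. We have $\E F^r=\E\prod_j\Psi(Xu_j)$. Given the directions, the vectors $Xu_j$ have covariance $\Sigma\otimes I_n$.

Suppose that $0<\delta\le1$. Write $\Sigma=(1-\delta)I+\delta\Sigma'$, where $\Sigma'$ has unit diagonal and $0\preceq\Sigma'\preceq2I$. Integrating out the independent part replaces $\Psi$ by $\Psi^\delta(z)=\E_{z'}\Psi(\sqrt\delta z+\sqrt{1-\delta}z')$, where $z'$ is standard Gaussian. We apply Lemma~\ref{lem:holder} to $\Sigma'$ in case (i) below and to $\Sigma$ in case (ii). This gives $\|F\|_r\le\|Q\|_r$, where
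\[
Q=\begin{cases}\|\Psi^\delta\|_2&\text{(i) if }\delta\le\eta,\\ \|\Psi\|_{2+\delta}&\text{(ii) if }\delta>\eta\text{ and }1+\delta\le p/(4\theta),\\ \|\Psi\|_\infty&\text{(iii) otherwise.}\end{cases}
\]

\emph{Case (i).} By orthogonality, $\|\Psi_R^\delta\|_2^2=\sum_{|\beta|\ge2}b^{|\beta|}f_R(\beta)^2$ with $b=\theta\chi_{R,R}(\delta)\le\theta/p$. If $|R-1|\le\eta$, then $b\le C\eta Lp^{1-3C\eta}\le\frac12$ for small $\eta$. So \eqref{eq:tensor} gives $\|\Psi_R^\delta\|_2\le2be^{\nu(R)}\|f\|_2$ for all $R$. Averaging over $R$ with Lemmas~\ref{lem:kernel}(b) and~\ref{lem:expint}, we find
\[
Q\le C\theta pL\,\delta e^{CL\delta}\|f\|_2 .
\]

\emph{Case (ii).} We have $\theta\tilde h_R^2\le2\theta/p$. Apply Lemma~\ref{lem:bonami}, and then \eqref{eq:tensor} with $b=2(1+\delta)\theta/p\le\frac12$. Averaging over $R$ gives
\[
Q\le C(\theta/p)\,\delta\|f\|_2=C\theta p\,\delta e^{2L}\|f\|_2 .
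\]

In case (i) we have $\delta\le C\min\{\xi,1\}$, and in case (ii) we have $\xi\ge c$. So in both cases
\begin{equation}\label{eq:Q}
Q\le C\theta pL\,(\xi+\xi^2)\,e^{CL\min\{\xi,1\}}\|f\|_2 .
\end{equation}
The exponential factor has bounded $L^{2r}$ norm. This is trivial for $p>\frac14$, and for $p\le\frac14$ it follows from $rL^2\le Cd$. Also $\|\xi+\xi^2\|_{2r}\le C(\sqrt{r/d}+r/d)$. Since $pL=\sqrt{\lambda d}$, cases (i) and (ii) satisfy the claimed bound.

\subsection{Badly conditioned directions}
In case (iii), $\delta\ge c\max\{1,p/\theta\}$. Put $T=d\max\{1,p/\theta\}/r$. By Lemma~\ref{lem:gram}, this case contributes at most $Ce^{-cT}\|\Psi\|_\infty$ to $\|Q\|_r$.

Let $p\le\frac14$. In the sparse case, $T\ge d/r_0\ge cL^2\ge c\log^2m$. In the dense case, $T\ge dp/(n\theta)\ge cp^2\sqrt m\ge cm^{1/4}$ by \eqref{eq:H}. Since $\ell_{X,y}$ is a probability density, $|\ip{\ell_{X,y}}f|\le\|f\|_\infty$. We obtain $\Psi_R$ from this function of $z=Xu$ by subtracting its mean and its $n$ centered conditional expectations given one coordinate. Hence $\|\Psi\|_\infty\le(2n+2)\|f\|_\infty$, and the contribution is at most $m^{-2}$.

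Let $p>\frac14$. Then $\tilde h_R^2\le8$. Cauchy--Schwarz and \eqref{eq:tensor} with $b=\frac12$ give
\[
\|\Psi_R\|_\infty\le\Big(\sum_\beta2^{-|\beta|}f_R(\beta)^2\Big)^{1/2}\Big(\sum_{|\beta|\ge2}(16\theta)^{|\beta|}\Big)^{1/2}\le Cn\theta e^{Cn\theta}\|f\|_2 .
\]
By \eqref{eq:H}, $n\theta\le C\sqrt d$, and so $T\ge cn\sqrt d/r\ge c\sqrt d/c_1$. If $c_1$ is small enough, the contribution is therefore at most
\[
Cn\theta e^{-cT/2}\|f\|_2\le Cn\theta T^{-2}\|f\|_2\le C\theta\,(r/d)\|f\|_2 .
\]
As $\lambda\asymp1/d$ in this case, the first part of the proposition follows.

\subsection{Functions without terms of low degree}
Now let $d\to\infty$, $f^{\le2}=0$ and $r=2$. Cauchy--Schwarz with weights $\binom{|\alpha|}2$ gives
\[
\sum_{|\beta|=2}f_R(\beta)^2\le\|f\|_2^2\sum_{l\ge1}\binom{l+2}2\frac{(n\theta\mu^2)^l}{l!}\le3n\theta\mu^2e^{3n\theta\mu^2}\|f\|_2^2 .
\]
Together with \eqref{eq:tensor} for $l=3$, this improves the bound in case (i) to
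\[
\|\Psi_R^\delta\|_2^2\le Cb^2(b+n\theta\mu^2)e^{3\nu(R)}\|f\|_2^2 .
\]
Here $\delta=|\ip{u_1}{u_2}|$, so $\|b\|_k\le C_k\theta\sqrt\lambda$. By H\"older's inequality, the contribution of case (i) gains a factor $O((\theta\sqrt\lambda+n\theta\omega)^{1/2})=o(1)$. By Cauchy--Schwarz and \eqref{eq:Q}, the contribution of case (ii) gains a factor $\P(\delta>\eta)^{1/4}=o(1)$. Case (iii) contributes at most $m^{-2}$ or, for $p>\frac14$, at most $C(\theta/d)\|f\|_2=o(\theta\sqrt\lambda)\|f\|_2$. This proves the second part. \qed

\section{Deferred Proofs}\label{sec:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
(a) Bernstein's inequality gives $p\le\exp(-c\min\{t^2,t\sqrt d\})$, so $t^2\le C(L+L^2/d)\le CL$. Since $p=\E\bP(t/R)$ and $\P(R\ge1)\ge c$, we have $\bP(t)\le Cp$. Hence $1+t^2\asymp L$. The Gaussian hazard rate at $z\ge0$ is at most $1+z$, which gives $\bP(t/R)\le\bP(t)e^{CL|R-1|}$. Taking expectations yields $p\le C\bP(t)$. Therefore $\varphi(t)\asymp(1+t)\bP(t)\asymp p\sqrt L$. The estimate for $t$ is trivial if $d$ and $p$ are fixed. If $d\to\infty$, it follows from $\frac12-p=\E[\Phi(t/R)-\frac12]\asymp\min\{t,1\}$.

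(b) Let $\varphi_v$ be the density at $(t/R,t/R')$ of two standard Gaussians with correlation $v$. Plackett's identity states that $p(1-p)\chi_{R,R'}(s)=\int_0^s\varphi_v\,\mathrm dv$. For $|v|\le|s|$,
\[
\varphi_v\le\frac1{2\pi\sqrt{1-v^2}}\exp\Big(-\frac{t^2(R^{-2}+R'^{-2})}{2(1+|v|)}\Big)\le\frac{\varphi(t)^2e^{t^2D}}{\sqrt{1-v^2}}.
\]
This gives the bound on $\chi$. Next, the mean value theorem gives
\begin{equation}\label{eq:mvt}
|\bP(t/R)-\bP(t)|\le t\varphi(t)\,|1/R-1|\,e^{t^2|R-1|}.
\end{equation}
For $R<\frac12$, the left side is also at most $Cp$. So it is always at most $CpL|R-1|e^{CL|R-1|}$. Centering gives $|\mu|\le C\sqrt pL(D+d^{-1/2})e^{CLD}$. Square this and use $L(D+d^{-1/2})\le Ce^{LD}$.

(c) The bound on $\rho$ follows from (b), and $\omega\le C\sqrt\lambda\le Cp$ follows from $L^2\le Cd$. If $d$ and $p$ are fixed, the other bounds are trivial, since $\mu=\bar\chi=0$ for $p=\frac12$. So let $d\to\infty$. Then $1/R$ and $1/(1-s^2)$ have bounded moments of every fixed order. The bound on $\mu$ follows from \eqref{eq:mvt}. For $v\ge0$,
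\[
0\le\varphi_v-\varphi_{-v}\le\frac{2vt^2}{RR'(1-v^2)}\,\varphi_v .
\]
As $s$ is symmetric, $0\le\bar\chi\le CpLt^2\,\E_s[s^2(1-s^2)^{-3/2}e^{CLD}]/(RR')$. Hence $\|\bar\chi\|_k\le C_kpLt^2/d\le C_k\omega$.

(d) On $[1,4]$, the derivative of $R\mapsto\bP(t/R)$ is at least $t\varphi(t)/16$. The variable $\sqrt d(R-1)$ lies in each of $[0,1]$ and $[2,3]$ with probability at least $c$. Thus $\bar\omega\ge c\omega$. Testing the kernel $\rho$ against the $d$ orthonormal coordinate functions gives $\bar\lambda\ge d\,(\E[h(x,y)x(1)y(1)])^4$. Here
\[
\E[h(x,y)x(1)y(1)]=\frac{\E[h(x,y)\ip xy]}d=\frac{\E[R\varphi(t/R)]}{\sqrt{dp(1-p)}}\ge c\sqrt{pL/d},
\]
so $\bar\lambda\ge c\lambda$. The upper bounds are part of (c).

(e) If $D=O(d^{-1/2})$, then $t^2D\to0$. Hence $\bP(t/R)-\bP(t)=(1+o(1))t\varphi(t)(R-1)$ and $\chi_{R,R'}(s)=(1+o(1))\gamma s$. The moment bounds above extend these approximations to $L^2$. It remains to note that $\operatorname{Var}R=(1+o(1))/(2d)$, that $\E s^2=1/d$, and that $\|\mu\mu'\|_2\le C\omega=o(\sqrt\lambda)$.
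\end{proof}

The next proof uses the chain rule for relative entropy together with posterior overlaps, an approach developed for RGGs in \cite{LMSY,MWX,Du1,Du2}.

\begin{proof}[Proof of Lemma~\ref{lem:radial}]
Give each vertex $v$ the weight $w_v=e^{C_0L|R_v-1|}$ for a large constant $C_0$, and each entry $e=(i,j)$ the weight $w_e=w_iw_j$. With probability $1-o(1)$, all radii lie in $\cR$, the rows satisfy $\sum_iw_i^2\le Cn$, and the columns satisfy $\sum_jw_j^2\le Cm$. We condition on such radii and show that the relative entropy of the two models is $o(1)$.

Let $\tilde h_e$ be the centered version of $h(x_i,y_j)$, viewed as a function of the two directions. Put $\chi_e(\ip u{u'})=\E_{u''}\tilde h_e(u,u'')\tilde h_e(u',u'')$. Edges are monotone in the radii, and a Gaussian vector has radius at least $1$ with probability at least $c$. So, at the cost of a constant factor, probabilities of edges over a uniform direction are bounded by the Gaussian ones with radius $R_iR_j$. Lemma~\ref{lem:kernel}(a,b) gives
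\begin{equation}\label{eq:weights}
\P(W_e=1)\le Cpw_e,\qquad|\chi_e(s)|\le Cpw_ee^{CL|s|}.
\end{equation}
In the radial model, the entries are independent with means $p_e\in[p/2,1/2]$. Relative to this law, and given the directions, entry $e$ has density $1+a_e'\tilde h_e$. Here $a_e'$ is centered with variance $\theta_e=\theta p(1-p)/(p_e(1-p_e))\le2\theta$.

\emph{One vertex.} Let $\cN$ be a set of entries at a vertex $v$, with total weight $w(\cN)$. Let $O$ consist of these entries and the directions of their other endpoints. Let $u,u'$ be two independent samples from the posterior of the direction of $v$ given $O$, and put $s=\ip u{u'}$. Let $\ell(u)=\prod_{e\in\cN}(1+a_eh_e)$ be the likelihood of $O$, and put $J=(\theta p)^{2/3}$. As in \eqref{eq:renyi}, $\E\ell(u)^{1/3}\le e^{CJw(\cN)}$. The mutual informations therefore satisfy
\[
I\coloneqq I(u;u')\le I(u;O)\le\E\log\ell(u)\le CJw(\cN).
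\]
The Markov operator from $u$ to $u'$ commutes with rotations. Its eigenvalue on spherical harmonics of degree $k$ is $\E P_k(s)$. By Laplace's formula, $P_k(s)=\E_z(s+\mathrm iz\sqrt{1-s^2})^k$, where $z$ is a coordinate of a uniform point of $\mathbb S^{d-2}$. Thus $P_1(s)=s$, and $|P_k(s)|\le s^2+1/(d-1)$ for $k\ge2$. The Donsker--Varadhan inequality gives $\E s=\E|\E[u\mid O]|^2\le2I(u;O)/d$ and $\E s^2\le C(1+I)/d$. Hence
\begin{equation}\label{eq:eigen}
\sup_{k\ge1}\E P_k(s)\le C\big(1+Jw(\cN)\big)/d .
\end{equation}

Suppose now that $w(\cN)\le C\sqrt{nm}$, and put $\zeta=\theta p\sqrt{nm}$. By \eqref{eq:H}, $\zeta\le CL/\sqrt m$ and $Jw(\cN)=o(d)$. We claim that every entry $e$ satisfies
\begin{equation}\label{eq:overlap}
|\E\chi_e(s)|\le Cpw_e(\zeta+e^{-cd}).
\end{equation}
The posterior density is $\ell/\bar\ell$, where $\bar\ell$ is the spherical average of $\ell$. For a small constant $\eta'>0$, each of the events $\ell(u')>e^{\eta'd}$ and $\bar\ell<e^{-\eta'd}$ has probability at most $e^{-cd}$. Outside them, the posterior density at $u'$ is at most $e^{2\eta'd}$. So $\P(|s|>\eta)\le e^{-cd}$.

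By \eqref{eq:weights}, the function $\chi_e(s)\1\{|s|\le\eta\}/(pw_e)$ is bounded by $m^{1/4}$. For independent directions, it has mean $O(e^{-cd})$ and bounded variance. The Donsker--Varadhan inequality thus gives
\[
|\E\chi_e(s)|\le Cpw_e\big(\sqrt I+m^{1/4}I+e^{-cd}\big).
\]
Now take likelihoods relative to the radial model, and let $\E^\circ$ denote expectation over $O$ in that model. The pair $(u,u')$ has density $\E^\circ[\ell(u)\ell(u')/\bar\ell]$, whereas $\E^\circ[\ell(u)\ell(u')]=\prod_{e\in\cN}(1+\theta_e\chi_e(s))$. By the log-sum inequality and $\E\log\bar\ell\ge0$,
\[
I\le\E\sum_{e\in\cN}\log\big(1+\theta_e\chi_e(s)\big)\le C\zeta\big(\sqrt I+m^{1/4}I+e^{-cd}\big).
\]
Since $\zeta m^{1/4}\to0$, we get $I\le C\zeta^2+e^{-cd}$, and \eqref{eq:overlap} follows.

\emph{The chain rule.} Give row $i$ the key $w_i\sqrt{m/n}$ and column $j$ the key $w_j$. Order the vertices by decreasing key. Call the later endpoint of an entry its \emph{owner}, and reveal the entries in the order of their owners. The entries owned by a column have total weight at most $\sqrt{m/n}\sum_iw_i^2$. Those owned by a row have total weight at most $\sqrt{n/m}\sum_jw_j^2$. Both bounds are $O(\sqrt{nm})$.

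Bounding each conditional relative entropy by the $\chi^2$-divergence, the total is at most $2\theta\sum_e\E(\E[\tilde h_e\mid\text{past}])^2$. This only increases if, for each $e$, we also condition on all directions except those of its endpoints. The two remaining directions then have a product posterior. Its factors are independent random measures, because they depend on disjoint sets of variables.

Integrating $\tilde h_e$ against the posterior of the owner gives a centered function on the sphere, with expected squared norm $\E\chi_e(s)$. All past entries at the owner belong to it, so \eqref{eq:overlap} applies. At the other endpoint we apply \eqref{eq:eigen} with $w(\cN)\le Cmw_e$. The relative entropy is therefore at most
\[
C\sum_e\theta pw_e(\zeta+e^{-cd})\frac{1+Jmw_e}d\le C(nm)^{3/2}\theta^2p^2\,\frac{1+Jm}d+o(1).
\]
By \eqref{eq:H}, $(nm)^{3/2}\theta^2p^2\le C(d/L^2)^2\sqrt{n/m}$ and $Jm\le C(d/L^2)^{2/3}(m/n)^{1/3}$. Since $d<L^3$, the total is at most $Cd^{5/3}L^{-16/3}+o(1)\le CL^{-1/3}+o(1)$. Pinsker's inequality completes the proof.
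\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Let $T=L^2/d\to\infty$, $n=\lceil T^5\rceil$ and $m=\lceil n^{-3/4}/p\rceil$. Since $p\le e^{-\sqrt T}$, we have $m\ge n$ and $d^*/d\le2(n^{1/4}p+n^{-1/4})T\to0$. As $nmp\to\infty$, the matrix is nonzero with high probability under $H_0$. We show that it is zero with high probability under $H_1$.

Let $v=C\sqrt{\log n/d}$. The standard tail bounds for the norm of a Gaussian vector give $\P(R>1+v)\le n^{-2}$ and $\P(R\ge1+2v)\ge n^{-C'}$. Hence $p\ge n^{-C'}\bP(t/(1+2v))$. The bound $\bP(t)\le Cp$ holds in every dimension, so $t^2\ge cL$. Since $e^{z^2/2}\bP(z)$ is decreasing,
\[
\bP\Big(\frac t{1+v}\Big)\le pn^{C'}\exp\big(-cL\min\{v,v^{-2}\}\big)\le pn^{C'}\exp\big(-c\sqrt T/\log n\big)\le\frac pn .
\]
With high probability, all rows have radius at most $1+v$. On this event, the expected number of ones is at most $mp\to0$.
\end{proof}

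\section{Algorithmic upper bounds}\label{sec:alg}

We use the same statistics as \cite{GPS}, namely
\[
T_2=\sum_i\sum_{j<j'}a_{ij}a_{ij'}\qquad\text{and}\qquad T_4=\sum_{i<i'}\sum_{j<j'}a_{ij}a_{ij'}a_{i'j}a_{i'j'}.
\]
The following theorem proves the first case of Theorem~\ref{thm:main}.

\begin{theorem}[Signed wedges and signed four-cycles]
Assume \eqref{A} and $\Delta_2+\Delta_4\to\infty$. Use $T_2$ if $\Delta_2\ge\Delta_4$, and $T_4$ otherwise. Thresholding this statistic at half its mean under $H_1$ gives a test with vanishing error.
\end{theorem}
\begin{proof}
Under $H_0$, the two statistics are centered, with variances $n\binom m2\theta^2$ and $\binom n2\binom m2\theta^4$. Under $H_1$, their means are these numbers times $\bar\omega$ and $\bar\lambda$. The ratios of the variance under $H_0$ to the squared mean under $H_1$ are thus $O(\Delta_2^{-2})$ and $O(\Delta_4^{-2})$. By Chebyshev's inequality, it remains to bound the same ratios for the variance under $H_1$.

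Put $v=1+W/p=2+h\sqrt{(1-p)/p}$, so that $h^2\le v$. Given the latent vectors, an entry $a$ has mean $\theta h$ and second moment $\theta+h\,\E_{H_0}a^3\le3\theta v$. By Lemma~\ref{lem:kernel}(c), the functions $v_1(x)=\E_yv(x,y)$ and $v_2(x,x')=\E_yv(x,y)v(x',y)$ have bounded moments of every fixed order. Vertex-disjoint copies of a pattern are independent. We classify the other pairs by the numbers $(k,l)$ of shared rows and columns. Such a pair shares $kl$ entries. Replacing each shared entry by $3\theta v$ and each other entry by $\theta h$ leads to the latent expectations below.

For four-cycles, a latent expectation of size $b$ contributes $O(b/(n^km^l\theta^{kl}\lambda^2))$ to the ratio:
\[
\begin{array}{c|c|c}
(k,l)&\text{latent expectation}&\text{contribution}\\\hline
kl=0&\E\rho^4\le C\lambda^2&O(1/n)\\
(1,1)&\E\big[v(x,y)\,(\E_{x'}\rho(x,x')h(x',y))^2\big]\le C\lambda&O(1/\Delta_4)\\
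(2,1),(1,2)&\E[v_2\rho^2]\le C\lambda&O(1/(n\Delta_4))\\
(2,2)&\E v_2^2\le C&O(1/\Delta_4^2)
\end{array}
\]
The first line uses Cauchy--Schwarz. In the second line, the square is at most $v_1(y)\,\E_{x'}\rho(x,x')^2$, and we apply Cauchy--Schwarz with weight $v$. All contributions vanish if $\Delta_4\to\infty$.

For wedges, the contribution is $O(b/(n^km^l\theta^{kl}\omega^2))$:
\[
\begin{array}{c|c|c}
(k,l)&\text{latent expectation}&\text{contribution}\\\hline
(1,0)&\E\mu^4\le C\omega^2&O(1/n)\\
(0,1)&\E[\mu\mu'(\mu\mu'+\bar\chi)]\le C\omega^2&O(1/m)\\
(0,2)&\E\rho^2\le C\lambda&O(\Delta_4/(m\Delta_2^2))\\
(1,1)&\E[v_1\mu^2]\le C\omega&O(1/\Delta_2)\\
(1,2)&\E v_1^2\le C&O(1/\Delta_2^2)
\end{array}
\]
All contributions vanish if $\Delta_2\to\infty$ and $\Delta_4\le\Delta_2$.
\end{proof}

\end{document}
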